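\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\P{\mathbb P}\def\H{\mathbb H}
\def\E{\mathscr E}\def\D{\mathscr D}\def\F{\mathscr F}\def\G{\mathscr G}
\def\<{\langle}\def\>{\rangle}\def\d{\mathrm d}\def\e{\mathrm e}
\def\bd{\overleftarrow{\mathrm d}}\def\vv{\varepsilon}\def\La{\Lambda}
\def\Ric{\mathrm{Ric}}\def\Var{\mathrm{Var}}
\def\bb{\mathbf b}\def\kk{\mathbf k}\def\ZZ{\mathbf Z}\def\YY{\mathbf Y}

\title{\bf Poincar\'e inequality on path space over a Riemannian manifold with quadratic curvature growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Poincar\'e inequality for the O-U Dirichlet form on path space over a complete Riemannian manifold whose Ricci curvature and scalar curvature gradient grow at most quadratically in the distance $r$. The inequality can fail under any faster growth of the Ricci curvature. It can also fail when $\Ric=o(r^2)$ and the gradient is unrestricted. Without a gradient assumption, it holds if $\Ric=O(r^{6/5})$, and also if $\Ric$ is bounded below and $O(r^2)$. The corresponding super Poincar\'e inequalities are obtained. Finally, we show that the weak Poincar\'e inequality holds over every complete and stochastically complete manifold, which answers a question of Chen and Wu.
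\end{abstract}

\section{Introduction}

Let $M$ be a connected, complete and stochastically complete Riemannian manifold of dimension $n$. Fix $o\in M$ and put
$$C_o(M):=\{\gamma\in C([0,1];M):\gamma(0)=o\}.$$
Let $W$ be a Brownian motion in $\R^n$, and let $U$ solve
$$\d U_t=\sum_{i=1}^nH_i(U_t)\circ\d W^i_t$$
on the orthonormal frame bundle, starting from a frame at $o$. Here $H_1,\dots,H_n$ are the standard horizontal vector fields. The projection $X$ of $U$ is the Brownian motion on $M$, and $\mu$ denotes its law on $C_o(M)$.

Let $\H$ be the Cameron--Martin space, with $\|h\|_\H^2=\int_0^1|h'|^2\d t$. For a bounded Lipschitz cylinder function $F=f(X_{t_1},\dots,X_{t_m})$ and $h\in\H$, set
$$D_hF=\sum_i\<\nabla_if,U_{t_i}h_{t_i}\>=\int_0^1\<\dot D_tF,h_t'\>\d t,\qquad
\E(F,F)=\EE\int_0^1|\dot D_tF|^2\d t .$$
By \cite[Theorem 1.1]{CW} this form is closable in $L^2(\mu)$. Its closure $(\E,\D(\E))$ is the O-U Dirichlet form. We ask when it satisfies the Poincar\'e inequality
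\begin{equation}\label{PI}
\Var_\mu(F)\le C\,\E(F,F),\qquad F\in\D(\E).
\end{equation}

For compact $M$, (\ref{PI}) is due to Fang \cite{F}. For bounded Ricci curvature the log-Sobolev inequality also holds \cite{AE,H1,CHL}. The constants were studied in \cite{N,FW,CT}, and the bounds given there are exponential in the negative part of the curvature. For unbounded curvature, Wang \cite{W1} proved a weak Poincar\'e inequality under growth conditions. Chen and Wu \cite[Theorem 1.2]{CW} then proved (\ref{PI}) when, with $r=d_M(o,\cdot)$,
\begin{equation}\label{CWc}
\|\Ric\|\le c(1+r^p),\qquad \Ric\ge-c-q\log(1+r),\qquad 2p+q\le2 .
\end{equation}
To our knowledge this is the best earlier criterion. It allows at most linear growth from above and logarithmic growth from below.

Write $\varrho=\sqrt{1+r^2}$, and let $S$ be the scalar curvature. We assume that, for some $c_1\ge1$,
\begin{equation}\label{hyp}
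\|\Ric\|\le c_1\varrho^{\delta_1},\qquad \Ric\ge-c_1\varrho^{\delta_2},\qquad|\nabla S|\le c_1\varrho^{\delta_3},
\end{equation}
where $0\le\delta_2\le\delta_1\le2$ and $0\le\delta_3\le\infty$. The value $\delta_3=\infty$ means that nothing is assumed on $\nabla S$. Define
$$\kappa:=\min\Big\{2-\delta_1,\ \max\big\{2-\delta_1-\delta_2,\ 3-2\delta_1-\tfrac12\delta_2,\ 4-2\delta_3\big\}\Big\}.$$

\begin{thm}\label{t1}
Assume (\ref{hyp}).

(1) If $\kappa\ge0$, then (\ref{PI}) holds. In particular it holds under each of the conditions
\begin{enumerate}
\item[(a)] $\|\Ric\|+|\nabla S|\le c(1+r^2)$;
\item[(b)] $\|\Ric\|\le c(1+r^{6/5})$;
\item[(c)] $-c\le\Ric\le c(1+r^2)$.
\end{enumerate}

(2) If $\kappa>0$, then for some $C>0$ the following super Poincar\'e inequality holds:
$$\mu(F^2)\le s\,\E(F,F)+\e^{C(1+s^{-2/\kappa})}\mu(|F|)^2,\qquad s>0,\ F\in\D(\E).$$
\end{thm}

The constant $c$ in (a)--(c) is arbitrary. Condition (\ref{CWc}) implies (\ref{hyp}) with $\delta_1=\delta_2=1$ and $\delta_3=\infty$, for which $\kappa=1/2$. Thus (\ref{CWc}) always gives the super Poincar\'e inequality, including on its boundary $2p+q=2$.

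The next result shows that the bound on $\Ric$ in (a) is optimal, and that the bound on $\nabla S$ cannot be omitted.

\begin{thm}\label{t2}
There are complete and stochastically complete surfaces of each of the following kinds over which (\ref{PI}) fails.

(1) Given any unbounded nondecreasing $\omega:[0,\infty)\to[1,\infty)$, a surface with $\|\Ric\|\le c\,\omega(r)(1+r^2)$ and $|\nabla S|\le c(1+r^2)$.

(2) A surface with $\|\Ric\|=o(r^2)$ as $r\to\infty$.
\end{thm}

We do not determine the supremum of the exponents $\delta_1$ for which the first condition in (\ref{hyp}) alone implies (\ref{PI}). By these theorems it lies in $[6/5,2]$, and the exponent $2$ itself is not admissible.

Chen and Wu \cite[Section 1]{CW} asked whether the weak Poincar\'e inequality needs any curvature condition. It does not.

\begin{thm}\label{t3}
Over every complete and stochastically complete $M$, for each $s>0$ there is $\alpha(s)<\infty$ such that
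$$\Var_\mu(F)\le\alpha(s)\E(F,F)+s\|F\|_\infty^2,\qquad F\in\D(\E)\cap L^\infty(\mu).$$
\end{thm}

The usual proof of (\ref{PI}) integrates by parts along adapted vector fields, and this produces the exponential constants. We use instead the sum of a forward adapted and a backward adapted field. Its divergence still involves only the Ricci tensor. The resulting identity is a form of conservation of energy for the measure $F^2\mu$, in the spirit of Nelson \cite{Ne}. We combine it with F\"ollmer's drift \cite{Fo,Le} and with the trace inequality behind the Li--Yau estimate \cite{LY}.

Some of these tools have related earlier uses. Backward integrals occur in the derivative formulas of \cite{DT}, and F\"ollmer's drift gives dimensional log-Sobolev inequalities on space forms in \cite{ES}. On the hyperbolic loop space, Lin and Wu \cite{LW} replace a quadratic weight by a linear one through an energy estimate, a gain similar to that in (c). Theorem \ref{t2}(2) uses correctors, as in Varadhan's non-gradient method \cite{V}.

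Section 2 contains the divergence formula and Section 3 the entropy estimate that follows from it. Theorems \ref{t3} and \ref{t1} are proved in Section 4, and Theorem \ref{t2} in Section 5. The Appendix constructs the correctors.

\section{A divergence formula}

In this section and the next, $M$ is compact. We take $U_0$ uniformly distributed over the frames at $o$ and independent of $W$; this changes neither $\mu$ nor $\E$. Put
$$\F_t=\sigma(U_s:s\le t),\qquad\G_t=\sigma(U_s:s\ge t),\qquad R_t=U_t^{-1}\Ric\,U_t .$$
Integrals without limits are over $[0,1]$. The symbol $\bd$ denotes the backward It\^o integral, that is, the limit of Riemann sums evaluated at right end points. Let
$$Y^+_t=\frac12\int_0^tR\,\d W,\qquad Y^-_t=\frac12\int_0^tR\,\bd W .$$
The contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\d Y^-_t-\d Y^+_t=\tfrac14U_t^{-1}\nabla S(X_t)\,\d t .
\end{equation}

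We recall the integration by parts formula \cite{D,H2}. If $h$ is $(\F_t)$-adapted and $\EE\|h\|_\H^2<\infty$, then for $F\in\D(\E)$
\begin{equation}\label{fw}
\EE D_hF=\EE[F\delta^+(h)],\qquad\delta^+(h):=\int\<h',\d W\>+\int\<h,\d Y^+\> .
\end{equation}

\begin{lem}\label{l21}
Let $h$ be $(\G_t)$-adapted with $\EE\|h\|_\H^2<\infty$. Suppose $h_1=0$ and $h=0$ on $[0,\vv]$ for some $\vv>0$. Then for smooth cylinder functions $F$,
$$\EE D_hF=\EE[F\delta^-(h)],\qquad\delta^-(h):=\int\<h',\bd W\>-\int\<h,\bd Y^-\> .$$
\end{lem}

\begin{proof}
Suppose first that $U_0$ has the normalized Liouville measure on the whole frame bundle. Each $H_i$ preserves this measure, so $U_{1-t}$ is a horizontal Brownian motion driven by $W_{1-t}-W_1$. Applying (\ref{fw}) to it, conditionally on $U_1$, gives the formula.

Now decrease $\vv$ so that it precedes all the times in $F$. In our setting, the law of $(U_t)_{t\ge\vv}$ has a density with respect to the stationary one. This density is a constant multiple of the heat kernel $p_\vv(o,X_\vv)$. Since $h_\vv=0$, we have $D_hp_\vv(o,X_\vv)=0$. It remains to apply the stationary formula to $p_\vv(o,X_\vv)F$.
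\end{proof}

We shall use the following duality. Let $\mathcal A$ be a continuous adapted process of symmetric matrices. Let $L$ and $L'$ each be the sum of a continuous martingale and a process of finite variation. If
$$\d x=\d L-\mathcal Ax\,\d t,\quad x_0=0,\qquad -\d\bar x=\d L'-\mathcal A\bar x\,\d t,\quad\bar x_1=0,$$
then
\begin{equation}\label{dual}
\int\<x,\d L'\>=\int\<\bar x,\bd L\> .
\end{equation}
Indeed, for $\mathcal A=0$ both Riemann sums equal $\sum_{i<j}\<\Delta_iL,\Delta_jL'\>$. Variation of constants reduces the general case to this one, because the fundamental matrix is $C^1$.

Fix $\phi\in C^\infty([0,1])$ with $\phi(0)=0$, and $\La\ge1$. Put $A=\La+\frac12R$, and solve
\begin{equation}\label{PQ}
\begin{aligned}
\d P&=(\La\phi+\phi')\d W-AP\,\d t,&\d z&=\La\big(\phi\,\d Y^--\tfrac12RP\,\d t-z\,\d t\big),\\
-\d Q&=\La\,\d W-AQ\,\d t,&-\d\bar z&=\La\big(\d Y^+-\tfrac12RQ\,\d t-\bar z\,\d t\big),
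\end{aligned}
\end{equation}
with $P_0=z_0=0$ and $Q_1=\bar z_1=0$. Then $P,z$ are $(\F_t)$-adapted and $Q,\bar z$ are $(\G_t)$-adapted. Define
\begin{equation}\label{hy}
\begin{aligned}
h^+_t&=\int_0^t(z+\tfrac12RP)\d s=\int_0^t\phi\,\d Y^--\frac{z_t}\La,\\
y_t&=\int_t^1(\bar z+\tfrac12RQ)\d s=Y^+_1-Y^+_t-\frac{\bar z_t}\La,
\end{aligned}
\end{equation}
and
$$h^\La=h^++\phi y,\qquad h^\infty_t=\int_0^t\phi\,\d Y^-+\phi(t)(Y^+_1-Y^+_t).$$
By (\ref{bianchi}), both fields take values in $\H$, with
\begin{align}
(h^\La)'&=\phi'y+\tfrac12R(P-\phi Q)+z-\phi\bar z,\label{hL}\\
(h^\infty)'&=\phi'(Y_1^+-Y^+)+\tfrac14\phi\,U^{-1}\nabla S.\label{hinf}
\end{align}

\begin{prp}\label{p22}
Let $W^\phi_t=\int_0^t\phi'\d W$ and $\Xi=\int\<W^\phi,\d Y^+\>$. For $h=h^\La$ and for $h=h^\infty$,
$$\EE D_hF=\EE[F\,\Xi],\qquad F\in\D(\E).$$
\end{prp}

\begin{proof}
We may take $F$ to be a smooth cylinder function. Both sides are continuous in $\phi$ for the $H^1$ norm, so we may also assume that $\phi$ vanishes near $0$. By definition,
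\begin{align*}
\delta^+(h^+)&=\int\<z,\d W\>+\int\<P,\d Y^+\>+\int\<h^+,\d Y^+\>,\\
\delta^-(\phi y)&=\int\<\phi'y-\phi\bar z,\bd W\>-\int\phi\<Q,\bd Y^-\>-\int\phi\<y,\bd Y^-\> .
\end{align*}
Apply (\ref{dual}) with $\mathcal A=\La$ to the pairs $(z,Q)$ and $(P,\bar z)$. This gives
\begin{align*}
\int\<z,\d W\>-\int\phi\<Q,\bd Y^-\>&=\frac1{2\La}\int\<z,RQ\>\d t-\frac12\int\<RP,Q\>\d t,\\
\int\<P,\d Y^+\>-\int\phi\<\bar z,\bd W\>&=\frac12\int\<RP,Q\>\d t-\frac1{2\La}\int\<\bar z,RP\>\d t
+\frac1\La\int\phi'\<\bar z,\bd W\> .
\end{align*}
Next, (\ref{hy}) and ordinary integration by parts give
\begin{align*}
\int\<h^+,\d Y^+\>-\int\phi\<y,\bd Y^-\>
&=\int\Big(\Big\<(h^+)',y+\frac{\bar z}\La\Big\>+\Big\<y',h^++\frac z\La\Big\>\Big)\d t\\
&=\frac1{2\La}\int\big(\<\bar z,RP\>-\<z,RQ\>\big)\d t ,
\end{align*}
since $h^+_0=y_1=0$. Adding the three identities and using (\ref{dual}) with $\mathcal A=0$, we obtain
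$$\delta^+(h^+)+\delta^-(\phi y)=\int\phi'\<Y_1^+-Y^+,\bd W\>=\Xi .$$
The claim for $h^\La$ now follows from (\ref{fw}) and Lemma \ref{l21}.

As $\La\to\infty$ we have $\sup_t\EE(|P_t|^2+|Q_t|^2)=O(\La)$. Hence $z_t/\La$ and $\bar z_t/\La$ tend to $0$ in $L^2$. So $h^\La_t\to h_t^\infty$ in $L^2$ for each $t$, which proves the claim for $h^\infty$.
\end{proof}

\section{Estimate of the entropy}

Let $F\in\D(\E)$ be bounded with $\mu(F^2)=1$. Put $\nu=F^2\P$, and write $\E$ for $\E(F,F)$. By \cite{Fo,Le} there is an adapted process $u$ such that $B=W-\int_0^\cdot u\,\d t$ is a Brownian motion under $\nu$ and
\begin{equation}\label{ent}
\EE_\nu\int|u|^2\d t=2\mu(F^2\log F^2).
\end{equation}
Fix $c\ge1$ and define
$$w(t)=\e^{-2ct},\qquad H=\EE_\nu\int w|u|^2\d t .$$
The weight $w$ will allow an arbitrary constant $c_1$ in (\ref{hyp}). For this purpose it matters that the first term on the right of (\ref{H1}) and (\ref{H2}) has a coefficient independent of $c$.

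\begin{prp}\label{p31}
Let $c\le k\le K$ and $\sigma\in[0,\infty]$. Suppose that $\nu$-a.s., for all $t$,
$$R_t\ge-k\e^{2ct},\qquad\|R_t\|\le K,\qquad|\nabla S(X_t)|\le\sigma .$$
Then, with $C=C(n,c)$ and for every $\La\ge k\e^{2c}$,
\begin{align}
H&\le44nk+C\big[K\E+(K+\sigma)\sqrt\E\,\big],\label{H1}\\
H&\le44nk+C\Big[\Big(K+\frac{K^2k}{K+\La}\Big)\E+K\sqrt{\La\E}\,\Big].\label{H2}
\end{align}
\end{prp}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\d t\otimes\nu)$, and let $\phi(t)=\int_0^tw\,\d s$. Put $G_t=2\dot D_tF/F$ and $g_t=\EE_\nu[G_t|\F_t]$, so that $\|g\|^2\le\|G\|^2\le4\E$.

(1) \emph{The equation of the drift.} Formula (\ref{fw}) for $F^2$ reads
$$\EE_\nu\int\<h'+\tfrac12Rh,u\>\d t=\EE_\nu\int\<h',g\>\d t$$
for bounded adapted $h'$. Hence $u=g+v$, where $v_t=-\frac12\EE_\nu[\int_t^1Ru\,\d s\,|\,\F_t]$. Thus
\begin{equation}\label{v}
\d v=\tfrac12Ru\,\d t+\d N,\qquad v_1=0,
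\end{equation}
for a square integrable $\nu$-martingale $N$. Let $[N]$ be the trace of its bracket, and let $|R|=(R^2)^{1/2}$. We have
$$\<Ru,v\>=\<Ru,u\>-\<Ru,g\>\ge\tfrac12\<|R|u,u\>-2kw^{-1}|u|^2-\tfrac12K|g|^2 .$$
It\^o's formula for $w^2|v|^2$ therefore gives
\begin{equation}\label{N}
\EE_\nu\int w^2\big(\d[N]+\tfrac12\<|R|u,u\>\d t\big)\le4c\|wv\|^2+2kH+2K\E\le10kH+34K\E .
\end{equation}
By (\ref{v}), $Y_1^+-Y_t^+=\frac12\int_t^1R\,\d B-v_t-(N_1-N_t)$. Consequently
\begin{equation}\label{Y}
\|Y_1^+-Y^+\|^2\le C(K^2+kH+K\E).
\end{equation}

(2) \emph{The energy identity.} Expanding $0=\EE_\nu\<W^\phi_1,v_1\>$ by It\^o's formula, we get
$$0=\EE_\nu\Xi+\EE_\nu\int w\<u,v\>\d t+\EE_\nu\Big\<\int w\,\d N,B_1\Big\> .$$
Since $\EE_\nu|B_1|^2=n$, this and (\ref{N}) imply
$$H\le2\sqrt{H\E}+\sqrt{n(10kH+34K\E)}+|\EE_\nu\Xi| .$$
Now use Young's inequality, and apply Proposition \ref{p22} to $F^2$. We find
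\begin{equation}\label{main}
H\le22nk+26K\E+4\sqrt\E\,\|h'\|,\qquad h\in\{h^\La,h^\infty\}.
\end{equation}
By (\ref{hinf}) and (\ref{Y}), $\|(h^\infty)'\|^2\le C(\sigma^2+K^2+kH+K\E)$. Inserting this in (\ref{main}) and absorbing $H/2$ proves (\ref{H1}).

For (\ref{H2}), put
$$\theta=\frac{K^2}{K+\La},\qquad\Theta=K^2\La+\theta kH+K^2\E .$$
The same absorption shows that it suffices to prove
\begin{equation}\label{goal}
\|(h^\La)'\|^2\le C(\Theta+kH).
\end{equation}

(3) \emph{Forward estimates.} Since $R\ge-\La$, we have
\begin{equation}\label{A}
\tfrac14(\La+|R|)\le A\le\La+K,\qquad R^2\le4\theta A .
\end{equation}
Suppose that $x$ solves $\pm\d x=\d L+(f-Ax)\d t$, with $x_0=0$ for the plus sign and $x_1=0$ for the minus sign. Here $L$ is a square integrable $(\F_t)$-martingale under $\nu$, and $f$ need not be adapted. We claim that
\begin{equation}\label{lin}
\|A^{1/2}x\|^2\le\EE_\nu[L]_1+2\|A^{-1/2}f\|^2 .
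\end{equation}
If $L=0$, differentiating $|x|^2$ gives $\|A^{1/2}x\|\le\|A^{-1/2}f\|$. If $f=0$, then $\|A^{1/2}x\|^2\le\frac12\EE_\nu[L]_1$. For the plus sign this follows from It\^o's formula. For the minus sign, write $x_t=\int_t^1\mathcal V_{t,s}^*\d L_s$, where $\partial_s\mathcal V_{t,s}=-A_s\mathcal V_{t,s}$ and $\mathcal V_{t,t}=I$. Then use the It\^o isometry and
$$\int_0^s\mathcal V_{t,s}A_t\mathcal V_{t,s}^*\d t=\tfrac12(I-\mathcal V_{0,s}\mathcal V_{0,s}^*)\le\tfrac12I .$$
Adding the two cases proves (\ref{lin}).

From (\ref{PQ}) and (\ref{v}),
\begin{align*}
-\d(Q-v)&=\La\,\d B+\d N+\big(Ag-A(Q-v)\big)\d t,\\
\d(P-\phi v)&=(\La\phi+\phi')\d B-\phi\,\d N+\big(\phi Ag+\phi'g-\phi Ru-A(P-\phi v)\big)\d t .
\end{align*}
By (\ref{A}), $|A^{-1/2}Ru|^2\le4\<|R|u,u\>$. So (\ref{N}) and (\ref{lin}) yield
$$\|A^{1/2}(Q-v)\|^2+\|A^{1/2}(P-\phi v)\|^2\le C\big(\La^2+kH+(\La+K)\E\big).$$
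Using $R^2\le4\theta A$ and $\|Rg\|^2\le4K^2\E$, we deduce
\begin{equation}\label{PQe}
\|R(Q-u)\|^2+\|R(P-\phi Q)\|^2\le C\Theta .
\end{equation}
Moreover,
$$\bar z_t=\frac\La2\int_t^1\e^{-\La(s-t)}R_s\big(\d B_s+(u_s-Q_s)\d s\big).$$
The It\^o isometry and Young's convolution inequality give $\|\bar z\|^2\le C\Theta$. By (\ref{hy}) and (\ref{Y}), also $\|y\|^2\le C(\Theta+kH)$.

(4) \emph{The backward estimate.} It remains to bound $z$. For this we identify the backward drift of $W$ under $\nu$. Let $0<t_0<t_1\le1$ and $\eta=\xi1_{[t_0,t_1]}$, where $\xi$ is bounded and $\G_{t_1}$-measurable. Solve
$$x'=Ax-\eta,\quad x_1=0,\qquad J'=(\phi'+\phi A)G-AJ,\quad J_0=0 .$$
By (\ref{dual}),
\begin{align*}
\delta^-(\phi x)&=\int\<\eta,P\>\d t-\Big\<\xi,\int_{t_0}^{t_1}\phi\,\d W\Big\>,\\
\int\<G,(\phi x)'\>\d t&=\int\<\eta,J-\phi G\>\d t .
\end{align*}
Apply Lemma \ref{l21} to $F^2$ and $\phi x$, approximating $F^2$ and $\phi$ as in Proposition \ref{p22}. The result is
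$$\EE_\nu\Big\<\xi,\int_{t_0}^{t_1}(\phi\,\d W-\bar u\,\d t)\Big\>=0,\qquad\bar u_t:=\EE_\nu[P_t-J_t+\phi G_t\,|\,\G_t].$$
Thus $\int_t^1(\phi\,\d W-\bar u\,\d s)$ is a backward $(\G_t)$-martingale under $\nu$, with bracket $\int_t^1\phi^2\d s\,I$.

By (\ref{A}) and (\ref{lin}), $\|RJ\|^2\le CK^2\E$. Both $R_t$ and $Q_t$ are $\G_t$-measurable, so (\ref{PQe}) gives
$$\|R(\bar u-P)\|\le2\|R(P-\phi Q)\|+\|RJ\|+\|RG\|\le C\sqrt\Theta .$$
Finally,
$$z_t=\frac\La2\int_0^t\e^{-\La(t-s)}R_s\big((\phi\,\bd W_s-\bar u_s\d s)+(\bar u_s-P_s)\d s\big).$$
Hence $\|z\|^2\le C\Theta$, by the same argument as for $\bar z$. In view of (\ref{hL}), this proves (\ref{goal}).
\end{proof}

\section{Functional inequalities}

We return to a general $M$. Every relatively compact domain of $M$ embeds isometrically in a compact manifold. Suppose a bounded $F\in\D(\E)$ vanishes on the paths that leave a given ball. Then it can be regarded as an element of the form domain over such a compact manifold, with the same law and gradient. To see this, multiply approximating cylinder functions by a cut-off function of $\sup_tr(X_t)$, as in \cite[Section 2]{CW}.

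We begin with the weak Poincar\'e inequality, which is used in the proof of Theorem \ref{t1}. The idea is to confine the path to a bounded domain by a drift.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $O\ni o$ be a relatively compact smooth domain, and embed a neighbourhood of $\bar O$ in a compact manifold $M'$. Choose $\varphi\in C^\infty(M')$ having $0$ as a regular value, with $O=\{\varphi>0\}$. For $0<\vv\le1$ and an integer $m$, put
$$a=\sqrt{\varphi^2+\vv^2},\qquad f=(\varphi+a)^m,\qquad Z=\nabla\log f=\frac{m\nabla\varphi}a .$$
Let $\mathcal R=\Ric-2\nabla Z$ and $V=\Delta f/(2f)=\frac12(|Z|^2+\mathrm{div}Z)$. Since $0$ is a regular value, $a^{-1}\le C(1+|\nabla\varphi|^2a^{-2})$. Therefore $\|\nabla Z\|\le Cm+C|Z|^2/m$, with $C$ independent of $m$ and $\vv$. We can thus fix $m\ge16$ such that
$$V\ge\tfrac14|Z|^2-C,\qquad4\|\mathcal R\|\le\tfrac14|Z|^2+C .$$
Here and below the constants do not depend on $\vv$.

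The law $\P^Z$ of the diffusion generated by $\frac12\Delta+Z$ has density process
$$\psi^\vv_t=\frac{f(X_t)}{f(o)}\exp\Big(-\int_0^tV(X_s)\d s\Big)\le Cf(X_t)\le C .$$
The bounds on $V$ and $\mathcal R$ show that $\psi_1^\vv\exp(4\int\|\mathcal R\|\d t)\le C$. Also $\|\mathcal R\|\le Ca^{-2}$ and $f\le(2a)^m$. Hence
\begin{equation}\label{mom}
\EE^Z\e^{4\int\|\mathcal R\|\d t}+\EE^Z\int\|\mathcal R\|^8\d t\le C .
\end{equation}

Let $B$ be the driving Brownian motion under $\P^Z$. For a smooth cylinder function $F$, write $F-\EE^ZF=\int\<\eta,\d B\>$. Solve $h'+\frac12U^{-1}\mathcal RUh=\eta$ with $h_0=0$. Formula (\ref{fw}) holds under $\P^Z$ with $\mathcal R$ and $B$ in place of $\Ric$ and $W$; see \cite[Chapter 4]{W2}. It gives $\Var^Z(F)=\EE^ZD_hF$. By Gronwall's lemma,
$$\|h\|_\H\le\Big(1+\e^{\frac12\int\|\mathcal R\|\d t}\Big(\int\|\mathcal R\|^2\d t\Big)^{1/2}\Big)\Big(\int|\eta|^2\d t\Big)^{1/2}.$$
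The first factor is bounded in $L^4(\P^Z)$ by (\ref{mom}). The second has $L^4$ norm at most $C\|F\|_\infty$, by the Burkholder inequality. Therefore
$$\Var^Z(F)\le C\|F\|_\infty\big(\EE^Z\|DF\|_\H^2\big)^{1/2}.$$

Let $\tau$ be the exit time of $O$. Then $\P^Z(\tau\le1)=\EE[\psi_\tau^\vv;\tau\le1]\le C\vv^m$. On $\{\tau>1\}$, $\psi_1^\vv$ converges boundedly to a strictly positive limit $\psi$ as $\vv\to0$. Put $\psi=0$ elsewhere. Then $\psi\mu$ is a probability measure on $C_o(M)$, and
$$\Var_{\psi\mu}(F)\le C\|F\|_\infty\sqrt{\E(F,F)} .$$
By approximation and truncation this holds for all bounded $F\in\D(\E)$. Hence for $\delta>0$,
$$\Var_\mu(F)\le C\delta^{-1}\|F\|_\infty\sqrt{\E(F,F)}+4\mu(\psi<\delta)\|F\|^2_\infty .$$
By stochastic completeness, we can choose $O$ and then $\delta$ so that $4\mu(\psi<\delta)\le s/2$. Young's inequality completes the proof.
\end{proof}

Now assume (\ref{hyp}). By Laplacian comparison, $\frac12\Delta\varrho\le c_2\varrho$ off the cut locus, for some $c_2>0$. Fix
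$$c=2c_2+10^4nc_1,\qquad\rho=\sup_{t\le1}\e^{-ct}\varrho(X_t).$$
The proof of \cite[Lemma 2.1]{CW} shows that $\chi(\rho)\in\D(\E)$ and $\|D\chi(\rho)\|_\H\le|\chi'(\rho)|$ for $\chi\in C_0^\infty(\R)$.

\begin{lem}\label{l41}
There are $\ell_0$ and $C$ with the following property. If $\ell\ge\ell_0$, and $F\in\D(\E)$ is bounded and vanishes on $\{\rho>4\ell\}$, then
$$\mu(F^2)\le C\ell^{-\kappa}\E(F,F)+\e^{C\ell^2}\mu(|F|)^2 .$$
If $F$ also vanishes on $\{\rho<\ell\}$, the last term can be omitted.
\end{lem}

\begin{proof}
Normalize $\mu(F^2)=1$. We may suppose that $\E\le\vv\ell^\kappa$, with a small $\vv>0$ to be fixed; otherwise the first term suffices. Proposition \ref{p31} applies with
$$k=c+c_1(4\ell)^{\delta_2},\qquad K=k+c_1(4\ell\e^c)^{\delta_1},\qquad\sigma=c_1(4\ell\e^c)^{\delta_3}.$$
By the choice of $c$, $44nk\le c\ell^2/8$ for large $\ell$. We have $\kappa\le2-\delta_1$, and one of three cases occurs.
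\begin{itemize}
\item If $\kappa\le4-2\delta_3$, use (\ref{H1}).
\item If $\kappa\le2-\delta_1-\delta_2$, use (\ref{H2}) with $\La=k\e^{2c}$.
\item If $\kappa\le3-2\delta_1-\delta_2/2$, use (\ref{H2}) with $\La=k\e^{2c}\ell^{1-\delta_2/2}$.
\end{itemize}
In each case the expression in square brackets is at most $C\sqrt\vv\,\ell^2$. For small $\vv$ we conclude that
\begin{equation}\label{small}
H<c\ell^2/4 .
\end{equation}
By Jensen's inequality and (\ref{ent}),
$$-2\log\mu(|F|)\le\mu(F^2\log F^2)\le\tfrac12\e^{2c}H\le C\ell^2 .$$
This proves the first assertion.

For the second, It\^o's formula for the distance \cite[Chapter 3]{H2} gives
$$\d\big(\e^{-c_2t}\varrho(X_t)\big)\le\e^{-c_2t}\<U_t^{-1}\nabla\varrho,\d B_t+u_t\d t\> .$$
Since $2(c-c_2)\ge c$, the Cauchy--Schwarz inequality yields
$$\rho\le1+\sup_t\Big|\int_0^t\e^{-c_2s}\<U^{-1}\nabla\varrho,\d B\>\Big|+\Big(\frac1c\int w|u|^2\d t\Big)^{1/2}.$$
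By Doob's inequality and (\ref{small}), $\EE_\nu\rho\le3+\ell/2$. For $\ell>6$ this is impossible if $F$ vanishes on $\{\rho<\ell\}$. For such $F$ we must therefore have $\E>\vv\ell^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose smooth functions $\chi_j$ on $[0,\infty)$ with $\sum_j\chi_j^2=1$ and $\sum_j(\chi_j')^2\le C\ell^{-2}$. We take $\chi_0$ supported in $[0,4\ell]$, and $\chi_j$ supported in $[2^j\ell,2^{j+2}\ell]$ for $j\ge1$. For bounded $F\in\D(\E)$, apply Lemma \ref{l41} to $\chi_j(\rho)F$ at the scale $2^j\ell$, and sum over $j$. Since $\kappa\ge0$,
$$\mu(F^2)\le C\ell^{-\kappa}\big(\E(F,F)+\ell^{-2}\mu(F^2)\big)+\e^{C\ell^2}\mu(|F|)^2 .$$
For all large $\ell$ the term in $\mu(F^2)$ can be absorbed, which gives
\begin{equation}\label{def}
\mu(F^2)\le C\ell^{-\kappa}\E(F,F)+\e^{C\ell^2}\mu(|F|)^2 .
\end{equation}
By truncation, this holds for all $F\in\D(\E)$. Taking $\ell$ of order $1+s^{-1/\kappa}$ proves (2).

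For (1), fix $\ell$ and combine (\ref{def}) with Theorem \ref{t3}, as in \cite{RW}. After splitting a function at a median, it suffices to bound $\E(F,F)$ from below when $F\ge0$, $\mu(F=0)\ge\frac12$ and $\mu(F^2)=1$. For such $F$ and any $T>0$,
$$\mu(F)\le\mu(F\wedge T)+T^{-1},\qquad\mu(F\wedge T)^2\le\Var_\mu(F\wedge T).$$
Thus (\ref{def}) gives
$$1\le C\E(F,F)+C\big(\alpha(s)\E(F,F)+sT^2+T^{-2}\big).$$
Choose $T$ large and then $s$ small to obtain the required bound. Conditions (a), (b), (c) correspond to $(\delta_1,\delta_2,\delta_3)=(2,2,2)$, $(\frac65,\frac65,\infty)$ and $(2,0,\infty)$.
\end{proof}

\section{Failure of the Poincar\'e inequality}

Both examples are metrics $\d r^2+f(r)^2\d\vartheta^2$ on the plane, with pole $o$. Put $b=f'/f$. The Gauss curvature is $\mathcal K=-b'-b^2$, and $S=2\mathcal K$. Identify $\R^2$ with $\mathbb C$, and write $r_t=r(X_t)$ and $U_t^{-1}\partial_r=\e^{i\psi_t}$. There are independent real Brownian motions $B$ and $\beta$ with
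\begin{equation}\label{polar}
\d r=\d B+\tfrac12b\,\d t,\qquad\d\psi=b\,\d\beta=f'\circ\d\vartheta,\qquad\d W=\e^{i\psi}\circ(\d r+i\,\d\beta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}(1)]
Choose a smooth, nondecreasing and unbounded function $\lambda$, equal to $1$ near $0$, such that
$$\lambda^2\le\omega,\qquad\lambda\le\log(\e+r),\qquad|\lambda'|+|\lambda''|\le(1+r)^{-1}.$$
Take $b=1/r+r\lambda$. Then $\mathcal K=-(3\lambda+r\lambda'+r^2\lambda^2)$ satisfies the stated bounds. The surface is stochastically complete because $b=O(r\log r)$.

Let $\Phi=\int r_t^2\d t$, so that $\dot D_t\Phi=2\int_t^1r_s\e^{i\psi_s}\d s$. Given the radial path, $\psi$ has Gaussian increments. Since $r\le b$,
$$\EE\big[|\dot D_t\Phi|^2\,\big|\,r_\cdot\big]\le4\iint b(r_s)^2\exp\Big(-\frac12\Big|\int_s^{s'}b(r_\tau)^2\d\tau\Big|\Big)\d s\,\d s'\le16 .$$
The same bound holds with $r$ truncated in $\Phi$. Hence $\chi(\Phi)\in\D(\E)$ and $\E(\chi(\Phi),\chi(\Phi))\le16\mu(\chi'(\Phi)^2)$ for $\chi\in C_b^1(\R)$. If (\ref{PI}) held, the law of $\Phi$ would satisfy a Poincar\'e inequality on $\R$. By \cite{GM}, we would then have $\mu(\e^{\vv\Phi})<\infty$ for some $\vv>0$.

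Fix $a>0$ and let $L$ be large. The event $\{\sup_t|B_t-Lt|\le1\}$ has probability at least $\e^{-L^2}$. On this event, for $t\ge\frac12$, we have $r_t\ge B_t\ge L/4$ and hence $b(r_t)\ge2ar_t$. It follows that
$$r_t\ge\frac L4+a\int_{1/2}^tr_s\,\d s,\qquad\Phi\ge\frac{\e^{a/2}L^2}{64}.$$
Since $a$ is arbitrary, $\mu(\e^{\vv\Phi})=\infty$ for every $\vv>0$.
\end{proof}

The second example is a cylinder with long, rapidly corrugated parts. We first describe its periodic model. For small $\vv>0$, let
$$\bb(z)=\vv\sin z,\qquad\kk=-\bb'-\bb^2 .$$
For $\theta\in[0,1]$, let $\varphi_\theta=\e^{\theta z}p_\theta(z)$ be the solution of
$$\tfrac12(\varphi_\theta''+\bb\varphi_\theta')=E_\theta\varphi_\theta$$
with $p_\theta$ positive, $2\pi$-periodic and of mean one. As a principal eigenpair on the circle, $(E_\theta,p_\theta)$ is smooth in $(\vv,\theta)$. Thus $\varphi_0=1$, $E_1=\frac12+O(\vv)$, and $\varphi_\theta'/\varphi_\theta=\theta+O(\vv)$ in $C^2$.

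Fix a smooth function $\theta:[\frac12,1]\to[0,1]$ with $\theta(\frac12)=1$ and $\theta(1)=0$. Put $u(t,\cdot)=\varphi'_{\theta(t)}/\varphi_{\theta(t)}$. For large $m$, consider on $[\frac12,1]$ the process
\begin{equation}\label{model}
\d r=\d B+m\big(\tfrac12\bb+u\big)(t,z_t)\,\d t,\qquad\d\psi=m\bb(z_t)\,\d\beta,\qquad z_t=mr_t,
\end{equation}
with any initial distribution. It is a Brownian motion with drift on the cylinder with $b(r)=m\bb(mr)$. In the variable $z$ and up to the factor $m^2$, its generator is $L_t=\frac12\partial_z^2+(\frac12\bb+u)\partial_z$. Let $\pi_t$ be the invariant probability of $L_t$ on the circle.

For smooth periodic functions $q,q_1$, set $\hat q=(\frac12\bb^2-L_t)^{-1}q$ and
\begin{equation}\label{gam}
\gamma_t(q,q_1):=\pi_t(\hat q'\hat q_1'+\bb^2\hat q\hat q_1)=\pi_t(q\hat q_1+q_1\hat q).
\end{equation}
The second equality is $\pi_t(L_t(\hat q\hat q_1))=0$. The form $\gamma_t$ is positive definite, and $\kk'\not\equiv0$. We can therefore fix $\delta>0$ such that $\alpha:=\kk'+\delta$ satisfies $\gamma_t(\alpha,\kk')>0$ for all $t$. Put
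$$Z_t=m\int_{1/2}^t\alpha(z_s)\e^{i\psi_s}\d s .$$
The following lemma is proved in the Appendix.

\begin{lem}\label{l51}
Let $m\to\infty$ in (\ref{model}).

(1) For smooth $q(t,z)$, periodic in $z$, the integral $\int_{1/2}^1(q(t,z_t)-\pi_t(q))\d t$ tends to $0$ in every $L^p$. The variable $\sup_t|m\int_t^1q(s,z_s)\e^{i\psi_s}\d s|$ is bounded in every $L^p$.

(2) Let $\eta$ be smooth. There is a finite linear combination $G$ of the functionals $m^{-2}|Z_{t_1}-Z_{t_0}|^2$, with times and coefficients independent of $m$, such that
$$\limsup_{m\to\infty}\EE\int_0^1\Big|\dot D_tG-\int_{t\vee\frac12}^1\eta\,\d Z\Big|^2\d t\le\vv .$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}(2)]
We construct $b$ in stages, with parameters $\vv=\vv_j\to0$. Suppose $b$ is defined up to $r_0\ge2$, equals $1/r$ near $0$, and vanishes near $r_0$. We continue it so that some $F\in\D(\E)$ has variance at least $\frac12$ and energy at most $2\vv$.

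(a) \emph{The metric.} Let $m$ be large, and put $b=0$ on $[r_0,m/100]$. Let $\Psi>0$ be the radial solution of $\frac12\Delta\Psi=m^2E_1\Psi$ with $\Psi(o)=1$. Then $V=\Psi'/\Psi$ satisfies
\begin{equation}\label{ric}
V'+V^2+bV=2m^2E_1 .
\end{equation}
On the flat part, $V/m$ converges exponentially to $\sqrt{2E_1}=1+O(\vv)$. On the next interval of length $1/m$, interpolate between this solution and $m\varphi_1'(mr)/\varphi_1(mr)$ by a fixed cut-off in the variable $mr$. There we define $b$ by (\ref{ric}).

Continue with $b(r)=m\bb(mr)$ up to $r=10m$, and then cut $b$ off to zero over a length $1/m$. On the new part,
$$|b|\le C\vv m,\qquad|\mathcal K|\le C\vv m^2\le C'\vv r^2 .$$
By (\ref{ric}), $0\le V\le2m$ throughout. On the periodic part, $\Psi$ is a constant multiple of $\varphi_1(mr)$.

(b) \emph{The change of measure.} Let $\nu$ be the law of the process that has the additional radial drift $V$ until time $\frac12$ and then follows (\ref{model}). We have $\EE_\nu[1/\Psi(r_{1/2})]\le\e^{-m^2E_1/2}$ and $\Psi\le\e^{2mr}$. Hence $\nu(r_{1/2}\le m/10)\to0$. The radial drift is at most $3m$ on $\{r\ge1\}$, and at least $-C\vv m$ after time $\frac12$. So, with probability tending to $1$,
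$$\sup_tr_t\le4m,\qquad\inf_{t\ge1/2}r_t\ge m/20 .$$
Let $\chi$ be a cut-off function of these two quantities which equals $1$ on this event. We choose it to vanish unless $\sup_tr_t\le9m$ and $\inf_{t\ge1/2}r_t\ge m/50$, and to satisfy $\|D\chi\|_\H\le C/m$. By Girsanov's theorem, $\nu=F_0^2\mu$ on $\{\chi\ne0\}$, where
$$F_0^2=\mathrm{const}\cdot\exp\Big(-\int_{1/2}^1\theta'(t)\,(\partial_\theta\log\varphi_\theta)\big|_{\theta=\theta(t)}(z_t)\,\d t\Big).$$

(c) \emph{The test function.} We have
$$\partial_z\partial_\theta\log\varphi_\theta=\frac\alpha\delta+\partial_zq,\qquad q:=\partial_\theta\log p_\theta-\frac\kk\delta ,$$
and $q$ is periodic. Put $\eta=\theta'/\delta$ and $G_0=\int_{1/2}^1\theta'(t)(q(t,z_t)-\pi_t(q))\d t$. Then
$$\dot D_t\log F_0^2=-\int_{t\vee\frac12}^1\eta\,\d Z-\dot D_tG_0 .$$
Take $G$ from Lemma \ref{l51}(2), and define
$$\tilde G=G+G_0,\qquad F=\chi F_0\big(1+\tfrac12\tilde G\big).$$
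This function belongs to $\D(\E)$; see step (b) of the Appendix. Its gradient is
$$DF=\tfrac12\chi F_0\big(D\log F_0^2+D\tilde G+\tfrac12\tilde G\,D\log F_0^2\big)+F_0\big(1+\tfrac12\tilde G\big)D\chi .$$
By Lemma \ref{l51}(1), $\tilde G\to0$ in $L^4(\nu)$, while $\|D\log F_0^2\|_\H$ stays bounded in $L^4(\nu)$. Together with Lemma \ref{l51}(2), this gives $\mu(F^2)\to1$ and $\limsup_m\E(F,F)\le\vv$. Moreover,
$$\mu(F)^2\le\mu(F^2)\,\mu\big(\sup_tr_t\ge m/100\big)\to0 .$$
For large $m$, therefore, $\Var_\mu(F)\ge\frac12$ and $\E(F,F)\le2\vv$.

Later stages do not change these two quantities, since $F$ vanishes on paths leaving $\{r\le9m\}$. The final surface has $\mathcal K=o(r^2)$. It is thus stochastically complete, and (\ref{PI}) fails over it.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l51}]
Write $e_t=\e^{i\psi_t}$. Primes denote derivatives in $z$, and indefinite integrals start at $\frac12$.

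(a) \emph{Averaging.} Let $j\in\{0,1,2\}$ and $q_j=q-1_{\{j=0\}}\pi_t(q)$. Choose a smooth periodic solution $g$ of $(\frac{j^2}2\bb^2-L_t)g=q_j$. It\^o's formula gives
\begin{equation}\label{av}
m\,e^jq_j\,\d t=e^j(g'\d B+ij\bb g\,\d\beta)-\frac1m\d(e^jg)+\frac1me^j\partial_tg\,\d t .
\end{equation}
This proves (1). It also shows that $\int e^jq\,\d t\to1_{\{j=0\}}\int\pi_t(q)\d t$ in every $L^p$, uniformly in time.

Let $Y=\int\kk(z)\circ\d W$. By (\ref{polar}) and (\ref{model}),
$$\d Y=e\,\kk\,(\d B+i\,\d\beta)+m\,e\,q_*\,\d t,\qquad q_*:=\kk u+\tfrac12\kk' .$$
Put $\xi=\hat q_*$. By (\ref{av}), $Z$ and $Y$ differ by $O(1/m)$ from the martingales
$$\int e(\hat\alpha'\d B+i\bb\hat\alpha\,\d\beta),\qquad\int e\big((\kk+\xi')\d B+i(\kk+\bb\xi)\d\beta\big).$$
Their brackets are bounded, and by the averaging just proved they converge to deterministic limits. So $(Z,Y)$ converges in law to a continuous complex Gaussian martingale $(\ZZ,\YY)$. All its brackets without complex conjugation vanish, and
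$$\d[\bar\ZZ,\YY]=\Gamma_t\d t,\qquad\Gamma_t=\pi_t\big(\kk(\hat\alpha'+\bb\hat\alpha)\big)+\gamma_t(\alpha,q_*).$$

By \cite[Theorem 2.2]{KP}, if martingales with uniformly bounded brackets converge in law jointly with adapted integrands, then the stochastic integrals converge jointly as well. The remaining part of $\d Y$ is $-\d(e\xi)/m+O(1/m)\d t$. Integrating it by parts adds $\int e^2\alpha\xi\,\d t$ to $\int Z\,\d Y$ and $\int\alpha\xi\,\d t$ to $\int\bar Z\,\d Y$, up to terms that tend to $0$. Hence, jointly with $(Z,Y)$,
\begin{equation}\label{it}
\int Z\,\d Y\to\int\ZZ\,\d\YY,\qquad\int\bar Z\,\d Y\to\int\bar\ZZ\,\d\YY+\int\pi_t(\alpha\xi)\d t .
\end{equation}
By the Burkholder inequality, all these variables are bounded in every $L^p$.

(b) \emph{The gradient.} Over a compact manifold, the Stratonovich integral of a smooth one-form $\varpi$ belongs to $\D(\E)$, and
$$D_h\int_{t_0}^s\varpi=\varpi(Uh)\big|_{t_0}^s+\int_{t_0}^s\d\varpi(Uh,\circ\,\d X).$$
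This follows by differentiating trapezoidal Riemann sums in a Euclidean embedding and summing by parts. The increments of $\psi$ are such integrals, with $\varpi=f'\d\vartheta$. After localization this gives $F\in\D(\E)$ in Section 5.

Write $h_s=e_s(x_s+iy_s)$. Then $D_hr_s=x_s$, and
$$D_h(\psi_s-\psi_{t_0})=m\,\bb y\big|_{t_0}^s-m^2\int_{t_0}^s\mathrm{Im}(\bar h\circ\d Y).$$
For $I=[t_0,t_1]$, put $Z^I_s=Z_s-Z_{t_0}$, $Z^I=Z^I_{t_1}$ and $J=I\cap[t,1]$. The chain rule gives
\begin{align*}
m^{-2}\dot D_t|Z^I|^2={}&Z^I\int_J(\alpha'+\bb\alpha)\d s+\bar Z^I\int_Je^2(\alpha'-\bb\alpha)\d s\\
&+\bar Z^I\int_JZ^I_s\,\d Y_s-Z^I\int_J\bar Z^I_s\,\d Y_s .
\end{align*}
Let $a_s=\pi_s(\alpha'+\bb\alpha-\alpha\xi)$. By (a), this expression converges in law to
$$\zeta^I_t=\ZZ^I\int_Ja_s\,\d s+\bar\ZZ^I\int_J\ZZ^I_s\,\d\YY_s-\ZZ^I\int_J\bar\ZZ^I_s\,\d\YY_s .$$
The convergence is joint for finitely many intervals, and all moments converge.

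The variable $\zeta^I_t$ lies in the sum of the first and third Wiener chaoses, and $\EE|\zeta^I_t|^2\le C|I|^3$. Variables belonging to non-overlapping intervals are independent. For $t\le t_0$, the contractions of $\bar\ZZ$ with $\ZZ$ in the last two terms cancel. The first chaos component of $\zeta^I_t$ is therefore
\begin{equation}\label{first}
\int_I\Big(\int_Ia_\tau\,\d\tau+\int_s^{t_1}\Gamma_\tau\,\d\tau\Big)\d\ZZ_s .
\end{equation}
After division by $|I|$, the integrand has mean $c_{t_0}+O(|I|)$ over $I$, where $c_t:=a_t+\frac12\Gamma_t$.

(c) \emph{The coefficient $c_t$ does not vanish.} Put $g=\hat\alpha$ and $\mathrm{div}\,g=g'+\bb g$. Differentiating the equation $u'+u^2+\bb u=2E_{\theta(t)}$ gives $\widehat{\kk u}=-2u$. Hence $\xi=-2u+\frac12\widehat{\kk'}$. Applying $\mathrm{div}$ to $\alpha=(\frac12\bb^2-L_t)g$ gives
$$\mathrm{div}\,\alpha=-L_t(\mathrm{div}\,g)-\tfrac12\mathrm{div}(\kk g)-u'g'+\bb'ug .$$
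By (\ref{gam}), $\pi_t(u'g'+\bb^2ug)=\pi_t(\alpha u-\frac12\kk ug)$. Since $-\bb'=\kk+\bb^2$, we obtain
\begin{align*}
\pi_t(\mathrm{div}\,\alpha)&=-\pi_t\big(\tfrac12\kk\,\mathrm{div}\,g+\tfrac12\kk'g+\tfrac12\kk ug+\alpha u\big),\\
\Gamma_t&=\pi_t\big(\kk\,\mathrm{div}\,g+\alpha\xi+\kk ug+\tfrac12\kk'g\big).
\end{align*}
Therefore
$$c_t=-\tfrac14\pi_t(\kk'g)-\pi_t(\alpha u)-\tfrac12\pi_t(\alpha\xi)=-\tfrac14\gamma_t(\alpha,\kk')<0 .$$

(d) \emph{Averaging over scales.} For a partition $\mathcal P$ of $[\frac12,1]$ into intervals $I=[t_0,t_1]$, put
$$G^{\mathcal P}=\sum_I\frac{\eta(t_0)}{c_{t_0}|I|}\,m^{-2}|Z^I|^2,\qquad\zeta^{\mathcal P}_t=\sum_I\frac{\eta(t_0)}{c_{t_0}|I|}\,\zeta^I_t .$$
By (b), the processes $\zeta^{\mathcal P}$ are bounded in $L^2(\d t\otimes\P)$.

Let the mesh tend to $0$. The contribution of the interval containing $t$ tends to $0$ in norm. The third chaos kernels are supported in $\bigcup_II^3$, whose measure tends to $0$, so they tend weakly to $0$. By (\ref{first}), the first chaos kernels tend weakly to $\eta1_{[t\vee\frac12,1]}$. Thus $\zeta^{\mathcal P}$ converges weakly to the process $\int_{t\vee\frac12}^1\eta\,\d\ZZ$.

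By Mazur's lemma, some finite convex combination of the $\zeta^{\mathcal P}$ is within $\sqrt\vv$ of this limit in norm. Let $G$ be the same combination of the $G^{\mathcal P}$. The joint convergence of second moments in (a) and (b), and dominated convergence in $t$, prove (2).
\end{proof}

\end{document}
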